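\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem*{MTh}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Low}{Low}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Add}{Add}

\title{Pure projective modules over chain rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the pure projective modules over an arbitrary chain ring. Such modules are known to be determined by their monogeny and epigeny dimensions, and we find exactly which dimensions occur. The answer depends only on the chain of principal two-sided ideals and on two operators on that chain. We also list the indecomposable pure projective modules. Over a chain domain with a prime ideal that is not completely prime, they occur in every finite Goldie dimension and in infinite Goldie dimension. In particular, an indecomposable direct summand of a serial module need not be uniserial.
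\end{abstract}

\maketitle

A module is serial if it is a direct sum of uniserial modules. Facchini \cite{F96} discovered that the Krull--Schmidt Theorem fails for serial modules, and he asked whether their direct summands are at least serial \cite[Chapter~11, Problem~10]{F98}. P\v r\'\i hoda showed that this is so for summands of finite direct sums of uniserial modules \cite{P04}, and for summands of direct sums of copies of a single uniserial module \cite{P06}. Puninski \cite{Pu2} showed that it is false in general.

The main examples in this theory are pure projective modules over chain rings, that is, over rings that are uniserial on both sides. By the Drozd--Warfield Theorem, these modules are the direct summands of direct sums of modules $R/rR$. As far as we know, they have been classified only over rings of a special kind. If all the rings $\End_R(R/rR)$ are local, then every pure projective module is a direct sum of finitely presented ones. P\v r\'\i hoda and Puninski \cite{PP} reached the same conclusion for chain domains with Krull dimension. At the other extreme are the nearly simple chain rings, which have only three ideals; these are treated in \cite{Pu1,Pu2,DP,P07}. Recently, Herbera and P\v r\'\i hoda \cite{HP} revisited them by means of trace ideals, and explained Puninski's non-serial summand as the lifting of a projective module modulo a trace ideal.

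In all these cases the indecomposable pure projective modules are uniserial, and every nonzero pure projective module has a nonzero uniserial summand. To our knowledge, it was not known whether either property can fail for direct summands of serial modules. In this paper we solve the classification problem for all chain rings, and we find that both properties can fail.

\medskip

Let $R$ be a chain ring. For $r\in R$, let $[r]$ be the set of generators of the ideal $RrR$. These \emph{classes} form a chain $\Lambda$, in which $[r]\le [s]$ means $s\in RrR$. The least class is $[1]$, the greatest is $[0]$, and the other ones will be called \emph{proper}. Up to isomorphism, the module $U_\lambda=R/rR$ depends only on $\lambda=[r]$. For a proper class $\lambda$ we shall prove that
\begin{align*}
\lambda^-&=\min\{\,[t]\mid [at]=[tb]=[atb]=\lambda \text{ for some } a,b\in R\,\},\\
\lambda^+&=\max\{\,[atb]\mid a,t,b\in R \text{ and } [t]=[at]=[tb]=\lambda\,\}
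\end{align*}
exist. If $\lambda$ is not proper, we put $\lambda^\pm=\lambda$. Writing $\lambda^{\pm n}$ for the iterates, we set
\[
D_m(\lambda)=\{\nu\mid \lambda^{-n}\le\nu<\lambda \text{ for some } n\},\quad
D_e(\lambda)=\{\nu\mid \lambda<\nu\le\lambda^{+n} \text{ for some } n\}.
\]

A countably generated pure projective module has a monogeny dimension $\mu(\lambda)$ and an epigeny dimension $\varepsilon(\lambda)$ at each class $\lambda\ne[1]$; the definition is recalled in \S\ref{ss:dim}. Given any two functions $\mu,\varepsilon\colon\Lambda\setminus\{[1]\}\to\N_0\cup\{\infty\}$, we write
\[
\delta=\mu-\varepsilon,\qquad \sigma=\min(\mu,\varepsilon),\qquad \sigma(\Gamma)=\sum_{\nu\in\Gamma}\sigma(\nu)\quad\text{for }\Gamma\subseteq\Lambda,
\]
with the conventions $\infty-\infty=0$ and $\sigma([1])=\infty$.

\begin{MTh} \emph{(Theorems~\ref{necessary}, \ref{sufficient}, \ref{indec} and Corollary~\ref{domain})} Let $R$ be a chain ring. The assignment $P\mapsto(\mu,\varepsilon)$ is a bijection from the isomorphism classes of countably generated pure projective right $R$-modules onto the pairs of functions $\Lambda\setminus\{[1]\}\to\N_0\cup\{\infty\}$ with countable support that satisfy the following two conditions.
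\begin{enumerate}
\item[(A)] If $\delta(\lambda)>0$ then $\sigma(D_m(\lambda))=\infty$. If $\delta(\lambda)<0$ then $\sigma(D_e(\lambda))=\infty$.
\item[(B)] If $\kappa<\lambda$ are proper classes, $\kappa^+=\lambda$ and $\sigma(\{\nu\mid\kappa\le\nu\le\lambda\})<\infty$, then $\delta(\kappa)\ge\delta(\lambda)$.
\end{enumerate}
The indecomposable pure projective modules are the nonzero $U_\lambda$, together with one module $P(\lambda,n)$ of Goldie dimension $n$ for each proper class $\lambda$ with $\lambda^-=[1]$ and each $n\in\N\cup\{\infty\}$ not exceeding the number of distinct proper classes among $\lambda,\lambda^{+},\lambda^{+2},\dots$.

If $R$ is a domain with a prime ideal that is not completely prime, then every $n\in\N\cup\{\infty\}$ occurs.
\end{MTh}

Chain domains as in the last statement were constructed by Dubrovin, see \cite{BD}. The restriction to countably generated modules is harmless because, by Kaplansky's Theorem, every pure projective module is a direct sum of countably generated ones. We do not treat serial rings that are not local.

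That the dimensions determine the module is not new. It follows from P\v r\'\i hoda's theorem on radical factors of projective modules \cite{P07}; see also \cite{PP} and, for arbitrary summands of serial modules, \cite{FP}. Our contribution is to find their range. Condition (B) links different uniserial modules, so it is invisible when $R$ has only one proper class. It is the source of the new indecomposable modules. For instance, $P(\lambda,2)$ is the direct limit of the iterates of an endomorphism $F$ of $U_\lambda\oplus U_{\lambda^+}$ for which there is $G$ with $GF=0$ and $F+G$ invertible. This is the construction, going back to Z\"oschinger \cite{Z}, that is applied in \cite{HP} to one uniserial module. Here, however, no such pair of non-units exists on $U_{\lambda^+}$ alone.

\medskip

Section~1 collects the facts we need on homomorphisms between finitely presented modules. Section~2 studies the operators $\lambda^\pm$, using only divisibility in $R$. In Section~3 we obtain (A) and (B) from a form of Gaussian elimination, and in Section~4 we construct a module for each pair satisfying them. Section~5 deals with the indecomposable modules, and characterizes the chain rings over which all pure projective modules are serial.

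\section{Finitely presented modules over a chain ring}

Throughout, $R$ is a chain ring with Jacobson radical $J$. Modules are right modules and homomorphisms act on the left. We often use the cancellation rule
\begin{equation}\label{cancel}
\text{if } zx\ne0 \text{ and } zy\in zxR, \text{ then } y\in xR.
\end{equation}
Indeed, otherwise $x\in yJ$, so $zy\in zyJ$, and then $zy=0=zx$. In particular, $zx=zy\neq 0$ implies $xR=yR$.

The first lemma is well known, see \cite[Chapter~2]{Pu3}.

\begin{Lemma}\label{order}
We have $[r]=[s]$ if and only if $s=uru'$ for some units $u,u'$. The set $\Lambda$ is a chain, and $[r]<[s]$ implies $RsR\subseteq rJ\cap Jr$.
\end{Lemma}

\begin{proof}
Call $r$ and $s$ associated if $s=uru'$ with $u,u'$ units. If $s=rb$ and $r=as$, then $r$ and $s$ are associated: either one of $a,b$ is a unit, or we use $(1+a)s=r(1+b)$. Hence, if $r$ and $s$ are not associated, exactly one of $s\in rJ\cap Jr$ and $r\in sJ\cap Js$ holds, say the first. Multiplying $r$ or $s$ by a unit on one side preserves one of the relations $s\in rJ$, $s\in Jr$, and hence both. Every element of $R$ is a sum of at most two units, so $RsR\subseteq rJ\cap Jr$ and $r\notin RsR$. All the assertions follow.
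\end{proof}

Every finitely presented module is a finite direct sum of modules $U_\lambda$ with $\lambda\ne[1]$ \cite[Theorem~3.29 and Corollary~3.30]{F98}. We call the $\lambda$ that occur the \emph{classes of} the module.

A homomorphism $R/rR\to R/sR\neq 0$ is left multiplication by some $t$ with $tr\in sR$, and it is onto exactly when $t$ is a unit. If $s\ne0$ and $t\notin sR$, write $s=tx$. By \eqref{cancel}, the annihilator of $t+sR$ is $xR$, so $tR/sR\cong U_{[x]}$ with $[x]\le[s]$. Therefore, if there is a monomorphism $U_\kappa\to U_\lambda$ or an epimorphism $U_\lambda\to U_\kappa$, then $\kappa\le\lambda$. We also see that, for $0\ne s\in J$,
\begin{equation}\label{mono}
\text{if } y \text{ induces an injective endomorphism of } R/sR, \text{ then } ysR=sR.
\end{equation}

To treat dual statements together, we use a letter $c\in\{m,e\}$ and write $c'$ for the other letter. An \emph{$m$-morphism} is a monomorphism and an \emph{$e$-morphism} is an epimorphism. The order $\le_m$ is the order of $\Lambda$, and $\le_e$ is the opposite one.

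\subsection{Dimensions.}\label{ss:dim}
Let $\lambda\ne[1]$ and $S_\lambda=\End_R(U_\lambda)$. By \cite{F96}, the non-injective elements of $S_\lambda$ form an ideal $I_\lambda$ and the non-surjective ones form an ideal $K_\lambda$. Either these are comparable and $S_\lambda$ is local, or $S_\lambda/J(S_\lambda)\cong S_\lambda/I_\lambda\times S_\lambda/K_\lambda$ is a product of two division rings. In the second case we put $m_\lambda=I_\lambda$ and $e_\lambda=K_\lambda$. In the first we put $m_\lambda=e_\lambda=J(S_\lambda)$. The maximal ideals $c_\lambda$ will be called \emph{vertices}.

A composite of maps between nonzero uniserial modules is a $c$-morphism only if each factor is. So every composite $U_\lambda\to U_\kappa\to U_\lambda$ with $\kappa\ne\lambda$ lies in $J(S_\lambda)$.

For a vertex $v\subseteq S_\lambda$ and a module $P$, consider the vector space over $S_\lambda/v$
\[
\Phi_v(P)=\Hom_R(U_\lambda,P)/\{\alpha\mid \beta\alpha\in v\text{ for all }\beta\colon P\to U_\lambda\}.
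\]
The functor $\Phi_v$ commutes with direct sums. The space $\Phi_v(U_\kappa)$ has dimension one if $\kappa=\lambda$, and it is zero otherwise. The dimensions of $P$ are
\[
\mu(\lambda)=\dim\Phi_{m_\lambda}(P),\qquad \varepsilon(\lambda)=\dim\Phi_{e_\lambda}(P).
\]
We also write $d_m=\mu$ and $d_e=\varepsilon$. The following is a form of the dimension theory of \cite{P07,PP}.

\begin{Prop}\label{dim} Let $P$ and $Q$ be pure projective modules.
\begin{itemize}
\item[(i)] Every family of linear maps $\Phi_v(P)\to\Phi_v(Q)$, one for each vertex, is induced by a homomorphism $P\to Q$.
\item[(ii)] Let $P$ be finitely presented. If $h\colon P\to Q$ has all $\Phi_v(h)$ injective, then $h$ is a split monomorphism. If $h\in\End_R(P)$ has all $\Phi_v(h)$ bijective, then $h$ is an automorphism.
\item[(iii)] If $\dim\Phi_v(P)=\dim\Phi_v(Q)$ for all $v$, then $P\cong Q$.
\end{itemize}
\end{Prop}

\begin{proof}
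Let $A$ be obtained by adjoining an identity to the ring $\bigoplus_{\kappa,\lambda}\Hom_R(U_\kappa,U_\lambda)$. The functor $H=\bigoplus_\lambda\Hom_R(U_\lambda,-)$ is a full embedding of the pure projective $R$-modules into the projective $A$-modules, and it sends finitely presented modules to finitely generated ones. By the remark on composites, $J(A)$ is the sum of the ideals $J(S_\lambda)$ and of the components with $\kappa\ne\lambda$. Hence $H(P)/H(P)J(A)\cong\bigoplus_v\Phi_v(P)$ naturally. Now (i) follows from projectivity, and (ii) from (i) and Nakayama's Lemma. Statement (iii) follows from \cite[Theorem~2.3]{P07}: over any ring, two projective modules with isomorphic radical factors are isomorphic.
\end{proof}

By (i) and (ii), a finite direct sum $\bigoplus U_\nu^{n_\nu}$ is isomorphic to a summand of $P$ if and only if $n_\nu\le\sigma(\nu)$ for all $\nu$.

\subsection{Triangular forms and divisibility.}
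An endomorphism $H$ of a finitely presented module is a \emph{$c$-equivalence} if $\Phi_{c_\lambda}(H)$ is bijective for all $\lambda$. A $c$-equivalence of $U_\lambda$ is a $c$-morphism, and it is an automorphism if $S_\lambda$ is local.

\begin{Lemma}\label{div} Let $X$ and $Y$ be finite direct sums of modules $U_\lambda$.
\begin{itemize}
\item[(i)] After multiplication on both sides by automorphisms, a $c$-equivalence of $Y$ becomes a triangular matrix, for some ordering of the summands, with $c$-equivalences on the diagonal. In particular, it is a $c$-morphism.
\item[(ii)] Assume $\kappa<_c\lambda$ for all classes $\kappa$ of $X$ and $\lambda$ of $Y$. If $H_X$ and $H_Y$ are $c$-equivalences of $X$ and $Y$, then
\[\Hom_R(X,Y)=H_Y\Hom_R(X,Y)=\Hom_R(X,Y)H_X.\]
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Step 1: \textup{(ii)} holds for $X=R/xR$ and $Y=R/rR$.} Let $h\colon X\to Y$ be given by $t$.

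Let $c=m$, so $[x]<[r]$. If $r=0$ then $H_Y$ is an automorphism. If $r\ne0$ then $h(X)\cong U_\nu$ with $\nu\le[x]$, so $h(X)$ cannot contain $H_Y(Y)\cong Y$. Thus $h(X)\subseteq H_Y(Y)$, and $h\in H_Y\Hom_R(X,Y)$. Let $H_X$ be given by $y$. By \eqref{mono}, $[yx]=[x]<[r]\le[tx]$, so $y\notin Rt$ and $t=zy$ for some $z$. Since $zxR=zyxR\subseteq rR$, the element $z$ defines $h'$ with $h=h'H_X$.

Let $c=e$, so $RxR\subseteq rR$ and every element of $R$ defines a map $X\to Y$. Both $H_X$ and $H_Y$ are given by units, and the claim is clear.

\emph{Step 2: \textup{(i)} holds for $Y=U_\lambda^n$.} We may assume that $S_\lambda$ is not local. Let $c=m$, so the matrix is invertible modulo $I_\lambda$. Its first row contains a monomorphism $f$. Let $h$ be an entry of that row with the largest image. If $h$ is not injective and its image is strictly larger than that of $f$, then $f+h$ is injective and has the same image as $h$. So, after a column operation, some injective entry has the largest image. The other entries of the row are right multiples of it, and we clear them by column operations. Now use induction on $n$. For $c=e$, argue in the same way with the first column, an epimorphism with the smallest kernel, and row operations.

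\emph{Step 3.} Each equality in (ii) passes from the diagonal entries to a triangular matrix. So the equality involving $H_X$ holds when $X$ has just one class, and it is enough to prove (i). Write $Y=Y_1\oplus Y_2$, where $Y_1$ collects the summands of the $<_c$-least class, and let $(H_{ij})$ be a $c$-equivalence of $Y$. Then $H_{21}=TH_{11}$ for some $T$, and a row operation clears $H_{21}$. The new block $H_{22}-TH_{12}$ is a $c$-equivalence of $Y_2$, because $TH_{12}$ factors through $Y_1$. We conclude by Step~2 and induction.
\end{proof}

\begin{Lemma}\label{marker}
Let $\xi\le_c\nu<_c\lambda$. For every $N$, every homomorphism $\alpha\colon U_\lambda\to U_\xi^N$ factors through a single copy of $U_\nu$.
\end{Lemma}

\begin{proof}
Let $U_\lambda=R/rR$ and $\alpha\neq 0$. Suppose $c=m$. The kernel of $\alpha$ is the kernel of one of its components, so it is $xR/rR$ with $[x]\le\xi$. Choose $s\in\nu\cap xR$. Then $r\in sR$, and $\alpha$ factors through $R/sR$.

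Suppose $c=e$. The components of $\alpha$ are given by elements $t_j$ with $[t_jr]\ge\xi\ge\nu$. Choose $t$ with $[tr]=\nu$, and among $t,t_1,\dots,t_N$ let $t_0$ generate the largest left ideal. Then $[t_0r]=\nu$, and $\alpha$ factors through the map $R/rR\to R/t_0rR$ given by $t_0$.
\end{proof}

\section{Two operators on the chain of principal ideals}

A triple $(a,t,b)$ of elements of $R$ gives a commutative square
\begin{equation}\label{square}
\begin{CD}
R/tbR @>a>> R/atbR\\
@VVV @VVV\\
R/tR @>a>> R/atR
\end{CD}
\end{equation}
whose vertical maps are the projections. By \eqref{cancel}, the upper map is injective if $atb\ne0$, and the lower one is injective if $at\ne0$.

\begin{Def} Let $\lambda$ be a proper class. We call $(a,t,b)$ a \emph{lower triple} for $\lambda$ if $[at]=[tb]=[atb]=\lambda$, and we let $\Low(\lambda)$ be the set of the classes $[t]$ so obtained. We call it an \emph{upper triple} for $\lambda$ if $[t]=[at]=[tb]=\lambda$, and we let $\Up(\lambda)$ be the set of the classes $[atb]$ so obtained.
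\end{Def}

Both sets contain $\lambda$. By Lemma~\ref{order}, a triple can be modified by units, without changing its four classes, so that $t$ becomes any prescribed element of $[t]$. Alternatively, we can prescribe the product $atb$ within its class.

\begin{Lemma}\label{compare} Assume that $[at]<[a't']$ and $[tb]<[t'b']$.
\begin{itemize}
\item[(i)] If $[t]\ge[t']$, then $[atb]\le[a't'b']$.
\item[(ii)] If $[atb]=[a't'b']\ne[0]$, then $[t]\le[t']$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Write $t=xt'y$. Since $[axt']\le[at]<[a't']$, we have $ax\notin Ra'$, so $a'\in Rax$. Symmetrically, $b'\in ybR$. Hence $a't'b'\in RatbR$.

(ii) We may assume $atb=a't'b'$. If $a'=az$, then \eqref{cancel} gives $tbR=zt'b'R$, contrary to $[tb]<[t'b']$. So $a=a'z$ for some $z$. Also $a't'=atw$ for some $w$. Then $t'R=ztwR$ by \eqref{cancel}.
\end{proof}

\begin{Prop}\label{pm} For a proper class $\lambda$, the set $\Low(\lambda)$ has a least element $\lambda^-$ and the set $\Up(\lambda)$ has a greatest element $\lambda^+$. If $\kappa<\lambda$ are proper classes, then $\lambda^-=\kappa$ if and only if $\kappa^+=\lambda$.
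\end{Prop}

\begin{proof}
To show that $\lambda^-$ exists, we may assume that $[1]\notin\Low(\lambda)$ and that there is a lower triple $(a,t,b)$ with $[t]=\nu<\lambda$. As $tb\in\lambda$, there is a lower triple $(a_1,t_1,b_1)$ with $[t_1]=\nu$ and $a_1t_1b_1=tb$. If $a_1\in tR$, then $(aa_1,1,t_1b_1)$ is a lower triple for $\lambda$, which we have excluded. So $t=a_1x$ for some $x$. Since $[t]<[a_1t_1]$, we also have $a_1t_1=tw$ for some $w$. By \eqref{cancel}, $xbR=t_1b_1R$ and $xwR=t_1R$. Therefore $(aa_1,x,b)$ is a lower triple for $\lambda$, and
\[
[a_1x]=[xw]=\nu,\qquad [a_1xw]=\lambda.
\]
Lemma~\ref{compare}(ii), applied to $(a_1,x,w)$ and to any lower triple for $\lambda$, shows that $[x]$ is the least element of $\Low(\lambda)$.

Now repeat this construction with $\nu=\kappa:=\lambda^-$. Then $(a_1,x,w)$ is an upper triple for $\kappa$, so $\lambda\in\Up(\kappa)$. Lemma~\ref{compare}(i), applied to any upper triple for $\kappa$ and to $(a,t,b)$, shows that $\lambda$ is the greatest element of $\Up(\kappa)$.

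Next let $\kappa$ be any proper class. To show that $\kappa^+$ exists, we may assume that there is an upper triple $(a,t,b)$ for $\kappa$ with $[atb]=\nu>\kappa$. As $at\in\kappa$, there is an upper triple $(a_1,at,b_1)$ with $[a_1atb_1]=\nu$. From $[atb_1]<[atb]$ we get $b=b_1w$ for some $w$. Then $(a_1a,t,b)$ is an upper triple for $\kappa$. It has the same product as $(a_1,x,w)$, where $x=atb_1$, and
\[
[x]=\kappa,\qquad [a_1x]=[xw]=\nu.
\]
By Lemma~\ref{compare}(i), $[a_1xw]$ is the greatest element of $\Up(\kappa)$.

Finally, suppose that $\lambda:=\kappa^+$ is proper, and repeat this with $\nu=\lambda$. Then $(a_1,x,w)$ is a lower triple for $\lambda$, so $\kappa\in\Low(\lambda)$. Lemma~\ref{compare}(ii), applied to $(a,t,b)$ and to any lower triple for $\lambda$, gives $\kappa=\lambda^-$.
\end{proof}

From now on $\lambda^c$ means $\lambda^-$ if $c=m$, and $\lambda^+$ if $c=e$. Thus $\lambda^c\le_c\lambda$.

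\begin{Lemma}\label{pq} If $\lambda^c\ne\lambda$, then $S_\lambda$ contains a $c$-morphism $p$ and a $c'$-morphism $q$, neither of them bijective, such that $qp$ factors through $U_{\lambda^c}$. In particular, $S_\lambda$ is not local.
\end{Lemma}

\begin{proof}
Take a lower triple with $[t]=\lambda^-$ if $c=m$, and an upper triple with $[atb]=\lambda^+$ if $c=e$. In both cases $a,b\in J$. Three corners of \eqref{square} are isomorphic to $U_\lambda$, and the two maps joining them are $p$ and $q$. The fourth corner is $U_{\lambda^c}$.
\end{proof}

We say that $b\in R$ \emph{fixes $\nu$ on the right} if $[y]=[yb]=\nu$ for some $y$, and that $a\in R$ \emph{fixes $\nu$ on the left} if $[y]=[ay]=\nu$ for some $y$.

\begin{Lemma}\label{fix} Let $\xi$ be a proper class, and let $\kappa<\lambda$ be proper classes with $\kappa^+=\lambda$.
\begin{itemize}
\item[(i)] If $b$ fixes on the right some $\nu$ with $\kappa<\nu\le\lambda$, then it fixes $\kappa$ on the right. If $a$ fixes on the left some $\nu$ with $\kappa\le\nu<\lambda$, then it fixes $\lambda$ on the left.
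\item[(ii)] If $b$ fixes $\xi$ on the right and $[xb]\ge\xi$, then $[x]\ge\xi^-$. If $a$ fixes $\xi$ on the left and $[x]\le\xi$, then $[ax]\le\xi^+$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $[y]=[yb]=\nu$. Choose $z$ with $zyb\in\lambda$, and an upper triple $(a_0,t,b_0)$ for $\kappa$ with product $zyb$. As $[a_0t]<[zy]$, we have $zy=a_0tw$ for some $w$, and $wbR=b_0R$ by \eqref{cancel}. Hence $\kappa\le[tw]\le[twb]=[tb_0]=\kappa$.

Let $[y]=[ay]=\nu$. Choose $t\in\kappa$ with $y\in tR$. Since $\lambda^-=\kappa$, there is a lower triple $(a_0,t,b_0)$ for $\lambda$. As $[at]\le\nu<[a_0t]$, we have $a_0\in Ra$. Hence $\lambda=[tb_0]\le[atb_0]\le[a_0tb_0]=\lambda$.

(ii) Let $[y]=[yb]=\xi$. We may assume $[x]<\xi$, so $y=a_0x$ for some $a_0$. Then $(a_0,x,b)$ is a lower triple for $\xi$.

Let $[y]=[ay]=\xi$. If $y\in xR$, then $[ax]\le\xi$. Otherwise $x=yb_0$ for some $b_0$, and $(a,y,b_0)$ is an upper triple for $\xi$.
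\end{proof}

We write $\nu<\Gamma$ when $\nu$ is smaller than every element of $\Gamma$, and likewise for the other inequalities.

\begin{Cor}\label{outside} Let $\Gamma=D_c(\lambda)\cup\{\lambda\}$, and assume that $\Gamma$ consists of proper classes.
\begin{itemize}
\item[(i)] If $c=m$ and $b$ fixes a class of $\Gamma$ on the right, then $[x]<\Gamma$ implies $[xb]<\Gamma$.
\item[(ii)] If $c=e$ and $a$ fixes a class of $\Gamma$ on the left, then $[ax]>\Gamma$ implies $[x]>\Gamma$.
\end{itemize}
\end{Cor}

\begin{proof}
By Proposition~\ref{pm} and Lemma~\ref{fix}(i), $b$ fixes $\lambda^{-n}$ on the right for all large $n$. If $[xb]\ge\lambda^{-n}$ for such an $n$, then $[x]\ge\lambda^{-(n+1)}$ by Lemma~\ref{fix}(ii). Likewise, $a$ fixes $\lambda^{+n}$ on the left for all large $n$, and then $[x]\le\lambda^{+n}$ implies $[ax]\le\lambda^{+(n+1)}$.
\end{proof}

\section{Restrictions on the dimensions of a pure projective module}

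The identity of a pure projective module factors, on each finitely generated submodule, through a finitely presented module. This gives a system of linear equations, which we now bring to triangular form.

\begin{Prop}\label{elim}
Let $P$ be a countably generated pure projective module. Let $\Gamma\subseteq\Lambda\setminus\{[1]\}$ be an interval with $<_c$-greatest element $\lambda$, and assume $\sigma(\Gamma)=0$. Let $n\le d_c(\lambda)$ be a positive integer, and put $X=U_\lambda^n$. Call a map with domain $X$ \emph{negligible} if it factors through a finitely presented module all of whose classes are $<_c\Gamma$.

Then there are classes $\nu_1<_c\dots<_c\nu_k=\lambda$ in $\Gamma$, modules $Y_i=U_{\nu_i}^{n_i}$, and maps $F_i\colon X\to Y_i$ and $G_{ij}\colon Y_j\to Y_i$ for $j\le i$, such that:
\begin{itemize}
\item[(i)] for each $i$, the map $G_{ii}$ is a $c'$-equivalence and $\sum_{j\le i}G_{ij}F_j$ is negligible;
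\item[(ii)] $\rho F_k$ is a $c$-equivalence of $X$ for some $\rho\colon Y_k\to X$;
\item[(iii)] $n_i\le d_c(\nu_i)$ for $i<k$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $P$ be a summand of a direct sum $M$ of modules $U_\nu$. By Proposition~\ref{dim}, there is a map $X\to P$ whose image under $\Phi_{c_\lambda}$ is injective. It takes values in a finite subsum $Y$ of $M$, so it defines $F\colon X\to Y$. Let $\theta$ be the composite $Y\to P\to Y$ of the restrictions of the two projections of $M$, and put $G=1-\theta$. Then $GF=0$, the map $\Phi_{c_\lambda}(F)$ is injective, and $\rk\Phi_v(\theta)\le\dim\Phi_v(P)$ for all $v$.

Group the summands of $Y$ by classes, $Y=\bigoplus_\nu Y_\nu$, and write $F=(F_\nu)$ and $G=(G_{\nu\xi})$. There is $\rho\colon Y_\lambda\to X$ such that $\rho F_\lambda$ is a $c$-equivalence. Since $\sigma(\Gamma)=0$, each class $\nu\in\Gamma$ of $Y$ is of one of the following kinds.
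\begin{itemize}
\item[(a)] $d_c(\nu)=0$. Then $G_{\nu\nu}$ is a $c$-equivalence.
\item[(b)] $d_c(\nu)>0=d_{c'}(\nu)$. Then $G_{\nu\nu}$ is a $c'$-equivalence, and the kernel of $\Phi_{c_\nu}(G_{\nu\nu})$ has dimension at most $d_c(\nu)$.
\end{itemize}
The class $\lambda$ is of kind (b). These properties of $G_{\nu\nu}$ are not affected by adding a map that factors through modules of other classes. Until we reach the class $\nu$, this is the only way in which we shall alter $G_{\nu\nu}$.

Consider the equations $\sum_\xi G_{\nu\xi}F_\xi=0$ for $\nu\in\Gamma$, modulo negligible maps. The terms with $\xi<_c\Gamma$ disappear. For $\xi>_c\lambda$, Lemma~\ref{div} gives $F_\xi=T_\xi\rho F_\lambda$, and we absorb that term into the coefficient of $F_\lambda$. Keeping the notation, we are left with the finite system
\[
(E_\nu)\qquad\sum_{\xi\in\Gamma}G_{\nu\xi}F_\xi\equiv0 .
\]
We go through its classes $\nu\ne\lambda$ in $<_c$-increasing order. When we reach $\nu$, each earlier equation that has been kept involves no $F_\xi$ later than its own class.

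Let $\nu$ be of kind (a). For $\xi>_c\nu$, Lemma~\ref{div} gives $G_{\xi\nu}=T_\xi G_{\nu\nu}$. Subtract $T_\xi$ times $(E_\nu)$ from $(E_\xi)$, and then discard $(E_\nu)$. The map $F_\nu$ no longer occurs in the system.

Let $\nu$ be of kind (b). By Proposition~\ref{dim}, after applying automorphisms of $Y_\nu$ to $(E_\nu)$ and to $F_\nu$, we may assume that $\Phi_{c'_\nu}(G_{\nu\nu})$ is the identity and that $\Phi_{c_\nu}(G_{\nu\nu})=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, with a zero diagonal block of size at most $d_c(\nu)$. The upper left block of $G_{\nu\nu}$ is then invertible. Use the corresponding rows to eliminate the corresponding components of $F_\nu$ from all other rows, and discard them. Now $Y_\nu$ has at most $d_c(\nu)$ summands, and $G_{\nu\nu}$ is still a $c'$-equivalence. For $\xi>_c\nu$ we have $\xi<_{c'}\nu$, so Lemma~\ref{div} gives $G_{\nu\xi}=G_{\nu\nu}T_\xi$. Rewrite the system with $F_\nu+\sum_{\xi>_c\nu}T_\xi F_\xi$ in place of $F_\nu$. Then $(E_\nu)$ involves no later $F_\xi$, and we keep it.

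The map $F_\lambda$ is never changed. The equations that were kept, together with $(E_\lambda)$, have the stated properties.
\end{proof}

Put $\delta_m=\delta$, $\delta_e=-\delta$ and $W_c(\lambda)=\{\nu\mid\lambda^c\le_c\nu<_c\lambda\}$. Condition (A) says that $\delta_c(\lambda)>0$ implies $\sigma(D_c(\lambda))=\infty$. Note that $\sigma(\lambda)$ is finite when $\delta(\lambda)\neq 0$, and that $D_c(\lambda)=W_c(\lambda)$ if $\lambda^c=\lambda$ or if $\lambda^c$ is not proper. So, by Proposition~\ref{pm}, in the presence of (A) condition (B) is equivalent to
\begin{itemize}
\item[(B$'$)] if $\delta_c(\lambda)>0$ and $\sigma(W_c(\lambda))<\infty$, then $\delta_c(\lambda^c)\ge\delta_c(\lambda)$.
\end{itemize}
Moreover, (A) forces the class $\lambda^c$ in (B$'$) to be proper and different from $\lambda$.

\begin{Th}\label{necessary} The dimensions of a countably generated pure projective module $P$ have countable support and satisfy \textup{(A)} and \textup{(B)}.
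\end{Th}

\begin{proof}
The first assertion holds because $P$ is a summand of a countable direct sum of modules $U_\nu$.

\emph{Proof of \textup{(A)}.} Suppose that $\delta_c(\lambda)>0$ and $\sigma(D_c(\lambda))<\infty$. Then $\lambda$ is proper, since $S_\lambda$ is not local, and $\Gamma=D_c(\lambda)\cup\{\lambda\}$ does not contain $[1]$. Splitting off a finitely presented summand does not change $\delta$, so we may assume $\sigma(\Gamma)=0$. Apply Proposition~\ref{elim} with $n=1$ and $X=R/rR$, and let $z_i=F_i(1+rR)$.

Let $c=m$. Call an element $z$ of a module \emph{small} if $zx=0$ for some $x$ with $[x]<\Gamma$. The small elements form a subgroup, because right ideals are comparable, and homomorphisms preserve them. All values of a negligible map are small.

Let $g$ be an epimorphism of $U_\nu=R/sR$ onto itself, with $\nu\in\Gamma$. We claim that $z$ is small whenever $g(z)$ is. Indeed, let $zx\in\Ker g$ with $[x]<\Gamma$. If $zx=y+sR\ne0$, write $s=yb$. Since $g$ factors through $R/yR$, we have $[y]=[yb]=\nu$. Then $zxb=0$, and $[xb]<\Gamma$ by Corollary~\ref{outside}(i). This proves the claim. By Lemma~\ref{div}(i), it extends to each $G_{ii}$. By induction, all the $z_i$ are small. But $F_k$ is injective, so the annihilator of $z_k$ is $rR$, whose elements have class at least $\lambda$. This is a contradiction.

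Let $c=e$. If $[0]\in\Gamma$, then negligible maps are zero. As the $G_{ii}$ are injective, all the $F_i$ vanish, which is impossible. So assume $[0]\notin\Gamma$, and consider the left ideal $L=\{t\mid[tr]>\Gamma\}\subseteq J$. A map $X\to U_\xi$ with $\xi>\Gamma$ is given by an element of $L$. Hence a negligible map $X\to Y_i$ sends $1+rR$ into the subgroup $Y_iL$.

Let $f$ be an injective endomorphism of $U_\nu=R/sR$, with $\nu\in\Gamma$, given by $y$. We claim that $f(z)\in U_\nu L$ implies $z\in U_\nu L$. Since $ysR=sR$ by \eqref{mono}, the element $z$ has a representative $x$ with $yx\in L$. As $y$ fixes $\nu$ on the left, Corollary~\ref{outside}(ii) gives $x\in L$. Again the claim extends to each $G_{ii}$, so $z_i\in Y_iL$ for all $i$. Then $\rho F_k(X)\subseteq XJ$, although $\rho F_k$ is onto. This is a contradiction.

\emph{Proof of \textup{(B$'$)}.} Let $\delta_c(\lambda)>0$ and $\sigma(W_c(\lambda))<\infty$. As before, we may assume $\sigma(\Gamma)=0$, where now $\Gamma=W_c(\lambda)\cup\{\lambda\}$. Apply Proposition~\ref{elim} with any positive integer $n\le d_c(\lambda)$. Allowing $n_1=0$, we may assume $\nu_1=\lambda^c$. It suffices to prove that $n\le n_1$.

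Let $\kappa<\kappa^+$ be the two ends of $\Gamma$. Put $V=U_\kappa$, and let $\fa$ be the ideal generated by the elements of $\kappa$. By Lemma~\ref{order}, $U_\xi\fa=0$ for $\xi<\kappa$. Fix an upper triple $(a,t,b)$ for $\kappa$ with $[atb]=\kappa^+$. Then $V\cong R/tbR$ and $t\notin tbR$, so $V\fa\ne0$. We shall show that $(V\fa)^n$ is isomorphic to a subquotient of $Y_1$. This gives $n\le n_1$: a subquotient of $Y_1$ has a series with $n_1$ uniserial or zero factors, so its Goldie dimension is at most $n_1$.

Let $c=m$, so $\kappa=\nu_1$ and $\kappa^+=\lambda$. If $i>1$, then every map $Y_i\to V^n$ is a left multiple of $G_{ii}$, by Lemma~\ref{div}. It follows by induction on $i$ that, for each $\gamma\colon Y_i\to V^n$, there is $\gamma'\colon Y_1\to V^n$ such that $\gamma F_i-\gamma'F_1$ is negligible. Negligible maps vanish on $X\fa$.

Taking $n$ copies of the square \eqref{square} of our triple, we obtain maps $\iota\colon V^n\to X$ and $\pi\colon X\to V^n$ such that $\pi\iota$ has image isomorphic to $V^n$. By Lemma~\ref{div}, $\iota=\rho F_k\alpha$ for some $\alpha\colon V^n\to X$. With $\gamma=\pi\rho$, we find that $\pi\iota$ and $\gamma'F_1\alpha$ agree on $V^n\fa$. So $\gamma'F_1\alpha(V^n\fa)\cong(V\fa)^n$, as required.

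Let $c=e$, so $\kappa=\lambda$, $\kappa^+=\nu_1$ and $X=V^n$. We claim that a composite $V\to U_\xi\to U_\nu$ with $\nu<\kappa^+<\xi$ vanishes on $V\fa$. Write $V=R/rR$ and $U_\nu=R/sR$. The composite is given by an element $y$ with $[yr]\ge\xi$. If it is nonzero, then $s=yx$ and $r=xw$ for some $x,w$, and its image is isomorphic to $R/xR$. Now $[yx]$ and $[xw]$ are smaller than $\kappa^+$, while $[yxw]>\kappa^+$. There is a lower triple for $\kappa^+$ with middle term in $\kappa$. Comparing $(y,x,w)$ with it, Lemma~\ref{compare}(i) yields $[x]<\kappa$. This proves the claim.

Thus $\sum_{j\le i}G_{ij}F_j$ vanishes on $X\fa$ for $i>1$. As the $G_{ii}$ are injective, every $F_i$ vanishes on $X\fa\cap\Ker F_1$. Since $\rho F_k$ is onto, $X\fa=\rho F_k(X\fa)$ is a homomorphic image of $F_1(X\fa)\subseteq Y_1$, as required.
\end{proof}

\section{A construction of pure projective modules}

We first reduce the existence of a module to a finite problem. The splitting argument is the one that Whitehead \cite{W} used for projective modules.

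\begin{Lemma}\label{limit} Let $d$ be a function with countable support from the vertices to $\N_0\cup\{\infty\}$. Assume that, for every function $d'\le d$ with finite support and finite values, there are maps $F\colon X\to Y$ and $G\colon Y\to Z$ between finitely presented modules such that $GF=0$ and
\[
d'(v)\le\rk\Phi_v(F),\qquad \dim\Ker\Phi_v(G)\le d(v)\qquad\text{for all } v.
\]
Then there is a countably generated pure projective module $P$ with $\dim\Phi_v(P)=d(v)$ for all $v$.
\end{Lemma}

\begin{proof}
Choose inductively such maps $F_n\colon X_n\to Y_n$ and $G_n\colon Y_n\to Z_n$ so that, for every $v$, the ranks of $\Phi_v(F_n)$ have supremum $d(v)$ and
\[\dim\Ker\Phi_v(G_n)\le\rk\Phi_v(F_{n+1}).\]
By Proposition~\ref{dim}(i), there is $h_n\colon Y_n\to Y_{n+1}$, factoring through $F_{n+1}$, such that each $\Phi_v(h_n)$ is injective on $\Ker\Phi_v(G_n)$. By Proposition~\ref{dim}(ii), there are maps $\psi_n,\chi_n$ with $\psi_nh_n+\chi_nG_n=1$. Since $G_nh_{n-1}=0$, we get $\psi_nh_nh_{n-1}=h_{n-1}$.

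It follows that, for every module $N$, the inverse system $\Hom_R(Y_n,N)$ satisfies the Mittag-Leffler condition, so its $\varprojlim^1$ vanishes. Taking $N=\bigoplus Y_n$, we see that the canonical presentation
\[
0\to\textstyle\bigoplus Y_n\to\bigoplus Y_n\to P\to0
\]
of $P=\varinjlim(Y_n,h_n)$ splits. Hence $P$ is pure projective, and $\Phi_v(P)=\varinjlim\Phi_v(Y_n)$. The map $\Phi_v(h_n)$ takes values in $\Ker\Phi_v(G_{n+1})$ and is injective on $\Ker\Phi_v(G_n)$. So the limit is the ascending union of these kernels, which has dimension $d(v)$.
\end{proof}

The next lemma is the main step. It puts together the pairs $p,q$ of Lemma~\ref{pq} for consecutive classes.

\begin{Lemma}\label{stack} Let $\lambda_0<_c\lambda_1<_c\dots<_c\lambda_n$, with $n\geq 1$ and $\lambda_i^c=\lambda_{i-1}$ for $1\le i\le n$. Put $Y=U_{\lambda_1}\oplus\dots\oplus U_{\lambda_n}$. There are a $c$-equivalence $F$ and a $c'$-equivalence $G$ of $Y$ such that $GF$ factors through a finite direct sum of copies of $U_{\lambda_0}$.
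\end{Lemma}

\begin{proof}
For $n=1$ this is Lemma~\ref{pq}. Assume that $F$ and $G$ have been found for $Y$, and let $U=U_{\lambda_{n+1}}$. As $\lambda_0$ is not a class of $Y$, we have $\Phi_v(G)\Phi_v(F)=0$ for all $v$. One of the two factors is bijective, so the other is zero. Hence $u=F+G$ is an automorphism, and
\[
Fu^{-1}G=F-Fu^{-1}F=Gu^{-1}F .
\]
Let $p,q\in\End_R(U)$ be given by Lemma~\ref{pq}. Since $U_{\lambda_n}$ is a summand of $Y$, we can write $qp=\beta_0\alpha_0$ with $\alpha_0\colon U\to Y$ and $\beta_0\colon Y\to U$. By Lemma~\ref{div}(ii), applied once for $c$ and once for $c'$, there are $\alpha,\beta$ with $\beta_0=\beta F$ and $\alpha_0=u^{-1}G\alpha$. Therefore $qp=\beta Gu^{-1}F\alpha$. Define endomorphisms of $U\oplus Y$ by
\[
F'=\begin{pmatrix}p&0\\F\alpha&uF\end{pmatrix},\qquad
G'=\begin{pmatrix}q&-\beta Gu^{-1}\\0&G\end{pmatrix}.
\]
They are a $c$-equivalence and a $c'$-equivalence, respectively, and
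\[
G'F'=\begin{pmatrix}0&-\beta GF\\GF\alpha&(GF)F+G(GF)\end{pmatrix}.
\]
Every entry factors through a finite direct sum of copies of $U_{\lambda_0}$.
\end{proof}

\begin{Th}\label{sufficient} Let $\mu,\varepsilon$ have countable support and satisfy \textup{(A)} and \textup{(B)}. Then they are the dimensions of a countably generated pure projective module, which is unique up to isomorphism.
\end{Th}

\begin{proof}
Uniqueness is Proposition~\ref{dim}(iii). If $S_\lambda$ is local, then $\lambda^\pm=\lambda$ by Lemma~\ref{pq}, and (A) gives $\mu(\lambda)=\varepsilon(\lambda)$. So $d(c_\lambda)=d_c(\lambda)$ defines a function on the vertices. We check the hypothesis of Lemma~\ref{limit}.

A \emph{token} is a triple $(c,\lambda,j)$, where $j$ is an integer with $1\le j\le\delta_c(\lambda)$; its vertex is $c_\lambda$. Thus $d(c_\lambda)$ equals $\sigma(\lambda)$ plus the number of tokens with that vertex. If $\sigma(W_c(\lambda))<\infty$, then $(c,\lambda^c,j)$ is another token by (B$'$), and we call it the predecessor of $(c,\lambda,j)$. By Proposition~\ref{pm}, a token is the predecessor of at most one token. So the tokens fall into disjoint \emph{strings}, each indexed by an interval of $\Z$.

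Let $d'\le d$ be finite. Choose a finitely presented module $X_0$, containing each $U_\nu$ at most $\sigma(\nu)$ times, and mark finitely many tokens, in such a way that $d'(v)$ is at most $\dim\Phi_v(X_0)$ plus the number of marked tokens with vertex $v$.

Consider a string, with letter $c$, that has $k\ge1$ marked tokens. Let $\lambda'$ be the $<_c$-least of their classes. If the string has a first token, of class $\lambda_1$, put $\Delta=W_c(\lambda_1)$. Otherwise put $\Delta=D_c(\lambda')$. In both cases $\sigma(\Delta)=\infty$. Choose $\xi_1,\dots,\xi_k\in\Delta$, possibly with repetitions, and let $N=\bigoplus U_{\xi_i}$. Only finitely many strings have marked tokens, so we can make these choices in such a way that $X_0$ and all the modules $N$ together contain each $U_\nu$ at most $\sigma(\nu)$ times.

In either case the string has a finite segment, with classes $\lambda_1<_c\dots<_c\lambda_n$, that contains all its marked tokens and satisfies
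\[
\lambda_0:=\lambda_1^c\le_c\xi_i<_c\lambda'\qquad(1\le i\le k).
\]
Let $Y,F,G$ be given by Lemma~\ref{stack}, and let $X\subseteq Y$ be the sum of the $k$ summands corresponding to marked tokens. By Lemma~\ref{marker}, the restriction of $GF$ to the $i$-th summand of $X$ factors through $U_{\xi_i}$. So $GF|_X=\beta\alpha$ with $\alpha\colon X\to N$ and $\beta\colon N\to Y$, and the maps
\[
\widetilde F=\begin{pmatrix}F|_X\\ \alpha\end{pmatrix}\colon X\to Y\oplus N,\qquad
\widetilde G=\begin{pmatrix}G&-\beta\end{pmatrix}\colon Y\oplus N\to Y
\]
have composite zero. The map $\Phi_v(\widetilde F)$ is nonzero at the vertex of each marked token of the string. Since $\rk\Phi_v(\widetilde G)\ge\rk\Phi_v(G)$, the dimension of $\Ker\Phi_v(\widetilde G)$ is at most $\dim\Phi_v(N)$ plus the number of tokens of the segment with vertex $v$.

The direct sum of these pairs of maps, over the strings with marked tokens, and of the pair $X_0\xrightarrow{1}X_0\to0$ satisfies the requirements of Lemma~\ref{limit}.
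\end{proof}

\section{Indecomposable summands of serial modules that are not uniserial}

We call a proper class $\lambda=[r]$ \emph{idempotent} if $\lambda^-=[1]$, that is, if there are $a,b\in\lambda$ with $ab\in\lambda$. This is equivalent to $(RrR)^2=RrR$. Indeed, if $r\in(RrR)^2$, then $r\in abR$ for some $a,b\in RrR$, because right ideals are comparable, and then $a,b,ab\in\lambda$.

For an idempotent class $\lambda$, put $\lambda_1=\lambda$ and $\lambda_{i+1}=\lambda_i^+$. Let $h(\lambda)\in\N\cup\{\infty\}$ be the number of distinct proper classes in this sequence. By Proposition~\ref{pm}, $\lambda_{i+1}^-=\lambda_i$ for $i<h(\lambda)$. For $1\le n\le h(\lambda)$, possibly infinite, let $\mu$ be the characteristic function of $\{\lambda_i\mid i\le n\}$ and let $\varepsilon=0$. This pair satisfies (B), and it satisfies (A) because $[1]\in D_m(\lambda_i)$. We denote the corresponding module by $P(\lambda,n)$.

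\begin{Th}\label{indec} Let $R$ be a chain ring.
\begin{itemize}
\item[(i)] A pure projective module with no nonzero finitely presented summand is a direct sum of modules $P(\lambda,n)$.
\item[(ii)] The indecomposable pure projective modules are exactly the nonzero $U_\lambda$ and the $P(\lambda,n)$. Every nonzero pure projective module has one of them as a summand.
\item[(iii)] The module $P(\lambda,n)$ has Goldie dimension $n$. It is uniserial if and only if $n=1$.
\end{itemize}
\end{Th}

\begin{proof}
(i) We may assume that the module is countably generated. Its function $\sigma$ vanishes except at $[1]$. By (A), $\varepsilon=0$, and each class in the support of $\mu$ reaches $[1]$ under iteration of $\nu\mapsto\nu^-$. So such a class is $\lambda_i$, with $i\le h(\lambda)$, for a unique idempotent class $\lambda$. By (B), $\mu(\lambda_i)\ge\mu(\lambda_{i+1})$ for $i<h(\lambda)$. Hence $\mu$ is a countable sum of characteristic functions of sets $\{\lambda_i\mid i\le n\}$, and Proposition~\ref{dim}(iii) applies.

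(ii) By (i), a nonzero summand of $P(\lambda,n)$ has $\mu(\lambda)\ge1$. So $P(\lambda,n)$ is indecomposable. The remaining assertions follow from (i).

(iii) Let $n$ be finite. Lemma~\ref{stack}, with $c=m$ and $\lambda_0=[1]$, gives an $m$-equivalence $F$ and an $e$-equivalence $G$ of $Y=U_{\lambda_1}\oplus\dots\oplus U_{\lambda_n}$ such that $GF=0$. In the proof of Lemma~\ref{limit} we can take all the connecting maps equal to $F$, so
\[
P(\lambda,n)\cong\varinjlim\,\bigl(Y\xrightarrow{F}Y\xrightarrow{F}Y\to\cdots\bigr).
\]
As $F$ is injective, this module is an ascending union of copies of $Y$. Hence it has Goldie dimension $n$, and it is uniserial if $n=1$. Finally, if $h(\lambda)=\infty$, Proposition~\ref{dim}(i) gives maps $Y\to P(\lambda,\infty)\to Y$ whose composite is an $m$-equivalence. So $Y$ embeds in $P(\lambda,\infty)$ for every finite $n$.
\end{proof}

A prime ideal that is not completely prime is called \emph{exceptional}. We now relate $h(\lambda)$ to such ideals. Their position in the chain of ideals is well understood \cite{BBT,BD}, but it is quicker to argue directly.

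\begin{Prop}\label{exceptional} The exceptional prime ideals of $R$ are the ideals $Q_\lambda=\{z\mid[z]>\lambda\}$, where $\lambda$ is an idempotent class with $\lambda^+\ne\lambda$. For such a class, $h(\lambda)\ge2$ if and only if $xy\ne0$ for all $x,y\notin Q_\lambda$. If $R$ is a domain, then $h(\lambda)=\infty$.
\end{Prop}

\begin{proof}
Let $\lambda$ be idempotent, with $a,b,ab\in\lambda$. If $x,y\notin Q_\lambda$, then $a=x_1xx_2$ and $b=y_1yy_2$ for suitable elements, so $xx_2y_1y\notin Q_\lambda$. Thus $Q_\lambda$ is prime. Every element $uau'$ of $\lambda$ fixes $\lambda$ on the left, as one sees by multiplying it by $u'^{-1}b$. By Lemma~\ref{fix}(ii), $[xy]\le\lambda^+$ for $x\in\lambda$ and $y\notin Q_\lambda$. The same then holds for all $x\notin Q_\lambda$, since $Rx$ meets $\lambda$. On the other hand, the product of an upper triple for $\lambda$ is a product of two elements outside $Q_\lambda$. So
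\begin{equation}\label{max}
\lambda^+=\max\{[xy]\mid x,y\notin Q_\lambda\}.
\end{equation}
Hence $Q_\lambda$ is exceptional exactly when $\lambda^+\ne\lambda$, and the criterion for $h(\lambda)\ge2$ follows.

Conversely, let $Q$ be an exceptional prime. Take $x,y\notin Q$ with $xy\in Q$, and let $\lambda$ be the larger of $[x]$ and $[y]$; it is a proper class. If $[w]>\lambda$, then $wRw\subseteq RxyR\subseteq Q$ by Lemma~\ref{order}, so $w\in Q$. Thus $Q=Q_\lambda$. For $r\in\lambda$ we have $rRr\not\subseteq Q$, so $\lambda$ is idempotent.

Let $R$ be a domain and $\lambda^+\neq\lambda$. Then all the $\lambda_i$ are proper. Suppose that $n=h(\lambda)$ is finite, so $n\ge2$ and $\lambda_n^+=\lambda_n$. Let $T$ be the set of elements that fix $\lambda_n$ on the left. By Lemma~\ref{fix}(i), $T$ contains every element that fixes some $\lambda_i$ on the left. In particular, $\lambda_1\subseteq T$. An element of $\lambda_{i+1}$ is the product $a_0\cdot tb_0$ of an upper triple for $\lambda_i$, where $a_0\in T$ and $tb_0\in\lambda_i$. By induction, every $r\in\lambda_n$ is a product of elements of $T$. Repeated use of Lemma~\ref{fix}(ii) gives $[r^2]=\lambda_n$. Then $\lambda_n^-=[1]$, which contradicts $\lambda_n^-=\lambda_{n-1}$.
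\end{proof}

\begin{Cor}\label{domain} Let $R$ be a chain domain. If every prime ideal of $R$ is completely prime, then every indecomposable pure projective module is uniserial. Otherwise, there are indecomposable pure projective modules of Goldie dimension $n$ for every $n\in\N\cup\{\infty\}$.
\end{Cor}

\begin{proof} Combine Theorem~\ref{indec} with Proposition~\ref{exceptional}. \end{proof}

\begin{Ex} There exist chain domains with an exceptional prime ideal \cite{BD}. Let $Q_\lambda$ be such an ideal. Then $P(\lambda,2)$ is a direct summand of the serial module $(U_\lambda\oplus U_{\lambda^+})^{(\omega)}$, it has Goldie dimension two, and it is indecomposable. So it is not serial, and it has no nonzero uniserial summand. Thus the theorem of \cite{P04} does not extend to summands of finite Goldie dimension of arbitrary serial modules. By \cite{P06}, two different uniserial modules are needed for such an example.
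\end{Ex}

Next we determine when all pure projective modules decompose well. For domains, the question in (ii) below is the subject of \cite{PP}, and we claim no novelty in that case.

\begin{Cor} Let $R$ be a chain ring.
\begin{itemize}
\item[(i)] All pure projective modules are serial if and only if $\lambda^+=\lambda$ for every class $\lambda$. If this fails, some pure projective module is not a direct sum of indecomposable modules.
\item[(ii)] All pure projective modules are direct sums of finitely presented modules if and only if there is no $0\ne r\in J$ with $(RrR)^2=RrR$.
\end{itemize}
\end{Cor}

\begin{proof}
(i) Assume that $\lambda^+=\lambda$ for all $\lambda$. By Proposition~\ref{pm}, $\lambda^-$ is always $\lambda$ or $[1]$. By (A), a countably generated pure projective module has $\delta\ge0$, and $\delta$ is supported on idempotent classes. So it is a direct sum of modules $U_\lambda$ and $P(\lambda,1)$.

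If $\lambda^+\ne\lambda$, put $\varepsilon(\lambda)=1$ and $\mu(\lambda^+)=\varepsilon(\lambda^+)=\infty$, and let all other values be zero. This pair satisfies (A) and (B). The corresponding module is not a direct sum of indecomposable modules, because these all have $\varepsilon\le\mu$.

(ii) If $\lambda$ is idempotent, then $P(\lambda,1)$ is not a direct sum of finitely presented modules. For the converse, by the proof of (i), it suffices to obtain an idempotent class from an upper triple $(a,t,b)$ for a class $\kappa$ with $[atb]>\kappa$. Write $tb=u_1tu_2$ and $at=u_3tu_4$ with units $u_i$, and put $b'=u_2^{-1}b$. Then $[tbb']=\kappa<[tu_4b]$, so $u_4b\in bb'R$. Hence $b,b',bb'$ all lie in the proper class $[b]$.
\end{proof}

\begin{Ex} Let $R$ be nearly simple. Then $\Lambda=\{[1],\lambda,[0]\}$ and $\lambda$ is idempotent, so (B) is vacuous. If $R$ is a domain, then $\lambda^+=\lambda$, and (A) says that $\delta([0])=0$ and $\varepsilon(\lambda)\le\mu(\lambda)$. If $R$ is not a domain, then $\lambda^+=[0]$ by \eqref{max}, and $\varepsilon(\lambda)>\mu(\lambda)$ is allowed exactly when $\sigma([0])=\infty$. This recovers the descriptions in \cite{DP,P07} and in \cite[Sections~6 and~7]{HP}. Puninski's non-serial summand is the module with $\varepsilon(\lambda)=1$, $\mu(\lambda)=0$ and $\sigma([0])=\infty$.
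\end{Ex}

\begin{Rem} The chain $\Lambda$ and the operators $\lambda^\pm$ are the same for $R$ and for its opposite ring. So the monoids of countably generated pure projective right and left modules over a chain ring are isomorphic. This contrasts with the asymmetry found in \cite{DP,HP} between right and left projective modules over $S_\lambda$.

The Main Theorem also describes the projective right modules over $\End_R(M)$ for every finitely presented module $M$ over a chain ring. They correspond to the objects of $\Add(M)$ \cite[Theorem~4.7]{F98}. By Proposition~\ref{dim}(iii), these are the pure projective modules whose dimensions are supported on the classes of $M$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BBT} C. Bessenrodt, H. H. Brungs and G. T\"orner, \emph{Prime ideals in right chain rings}, Mitt. Math. Sem. Giessen \textbf{163} (1984).

\bibitem{BD} H. H. Brungs and N. I. Dubrovin, \emph{A classification and examples of rank one chain domains}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2733--2753.

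\bibitem{DP} N. Dubrovin and G. Puninski, \emph{Classifying projective modules over some semilocal rings}, J. Algebra Appl. \textbf{6} (2007), 839--865.

\bibitem{F96} A. Facchini, \emph{Krull--Schmidt fails for serial modules}, Trans. Amer. Math. Soc. \textbf{348} (1996), 4561--4575.

\bibitem{F98} A. Facchini, \emph{Module Theory. Endomorphism rings and direct sum decompositions in some classes of modules}, Progress in Math. 167, Birkh\"auser, 1998.

\bibitem{FP} A. Facchini and P. P\v r\'\i hoda, \emph{Factor categories and infinite direct sums}, Int. Electron. J. Algebra \textbf{5} (2009), 135--168.

\bibitem{HP} D. Herbera and P. P\v r\'\i hoda, \emph{Trace ideals and uniserial modules}, arXiv preprint, May 2026.

\bibitem{P04} P. P\v r\'\i hoda, \emph{Weak Krull--Schmidt theorem and direct sum decompositions of serial modules of finite Goldie dimension}, J. Algebra \textbf{281} (2004), 332--341.

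\bibitem{P06} P. P\v r\'\i hoda, \emph{$\Add(U)$ of a uniserial module}, Comment. Math. Univ. Carolin. \textbf{47} (2006), 391--398.

\bibitem{P07} P. P\v r\'\i hoda, \emph{Projective modules are determined by their radical factors}, J. Pure Appl. Algebra \textbf{210} (2007), 827--835.

\bibitem{PP} P. P\v r\'\i hoda and G. Puninski, \emph{Pure projective modules over chain domains with Krull dimension}, J. Algebra \textbf{459} (2016), 189--212.

\bibitem{Pu1} G. Puninski, \emph{Some model theory over a nearly simple uniserial domain and decompositions of serial modules}, J. Pure Appl. Algebra \textbf{163} (2001), 319--337.

\bibitem{Pu2} G. Puninski, \emph{Some model theory over an exceptional uniserial ring and decompositions of serial modules}, J. London Math. Soc. (2) \textbf{64} (2001), 311--326.

\bibitem{Pu3} G. Puninski, \emph{Serial Rings}, Kluwer, 2001.

\bibitem{W} J. M. Whitehead, \emph{Projective modules and their trace ideals}, Comm. Algebra \textbf{8} (1980), 1873--1901.

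\bibitem{Z} H. Z\"oschinger, \emph{Projektive Moduln mit endlich erzeugtem Radikalfaktormodul}, Math. Ann. \textbf{255} (1981), 199--206.

\end{thebibliography}
\end{document}
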